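\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ep{\varepsilon}
\def\p{\partial}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\def\C{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\bu{\mathbf{u}}
\def\bj{\mathbf{j}}
\def\bw{\mathbf{w}}
\def\be{\mathbf{e}}
\def\div{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Role of the pore geometry for ion transport in porous media: every Onsager tensor is realizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The upscaling of the electrokinetic equations for an $N$-component electrolyte in a charged porous medium produces a symmetric positive definite tensor, which couples Darcy's law to the transport of the ions. We prove the converse. Fix the electrolyte, either ideal or described by the mean spherical approximation (MSA), and fix a uniform non-zero surface charge. Then every symmetric positive definite matrix of size $3(N+1)$ is exactly the effective tensor of a smooth three-dimensional periodic medium with connected pores and connected solid. The porosity can be taken arbitrarily close to any given value. Moreover, a single geometry can approximate, uniformly on compact sets, any continuous dependence of the tensor on the composition of the electrolyte, and the ideal and MSA responses can be prescribed independently. Thus Onsager's properties are the only restrictions on the macroscopic law, and the effect of non-ideality cannot be bounded without information on the microstructure. In particular, energy conversion with no-slip walls can be arbitrarily close to lossless. This requires large potentials: our second result gives the exact supremum of the efficiency of electrochemical--hydraulic conversion, over all geometries, when the wall potential is bounded.
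\end{abstract}

\end{frontmatter}

\section{Introduction}

When an electrolyte saturates a charged porous solid, the motions of the solvent and of the ions cannot be studied separately. The pore walls are covered by an {\bf electric double layer}, in which the fluid carries a net charge. An electric field therefore moves the water, a pressure drop creates a current, and the ions which have the sign of the wall are partly excluded from the pores. At the macroscopic scale and close to equilibrium, all these effects are collected in one matrix, the {\bf Onsager tensor}. Its dependence on the pore geometry, on the salinity and on the model of the electrolyte is a central question for clays, membranes and electrokinetic energy converters.

We use the pore scale model of Allaire, Brizzi, Dufr\^eche, Mikeli\'c and Piatnitski \cite{MSA}. In SI units, the concentrations $n_i$, the total ionic fluxes $\bj_i$, the velocity $\bu$, the pressure $\Pi$ and the potential $\Psi$ satisfy in the pores
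\begin{gather}
\div\bj_i=0,\qquad \bj_i=n_i\bu-\sum_{j=1}^N L_{ij}\nabla\big(k_BT\ln(n_j\gamma_j)+z_je\Psi\big),\label{SI1}\\
\eta\Delta\bu=\mathbf{f}+\nabla\Pi+e\sum_{j=1}^Nz_jn_j\nabla\Psi,\qquad \div\bu=0,\\
\mathcal{E}\Delta\Psi=-e\sum_{j=1}^Nz_jn_j ,
\end{gather}
and on the walls, with $\nu$ the normal pointing out of the fluid,
\begin{equation}
\bu=0,\qquad \bj_i\cdot\nu=0,\qquad \mathcal{E}\nabla\Psi\cdot\nu=-\Sigma .\label{SI4}
\end{equation}
Here $z_j$ are the valencies, $\eta$ is the viscosity, $\mathcal{E}$ the permittivity, $\mathbf{f}$ an applied force, and $\Sigma$ measures the surface charge. The electrolyte is {\bf ideal} if $\gamma_j=1$ and $L_{ij}=\delta_{ij}n_iD_i^0/(k_BT)$. In the {\bf mean spherical approximation} (MSA), the activity coefficients $\gamma_j$ and the mobilities $L_{ij}$ are nonlinear functions of all the concentrations.

The direct problem, which is to compute the macroscopic law of a given medium, is well understood. Formal two-scale models go back to Moyne and Murad \cite{MM}. Starting from the linearization of O'Brien and White \cite{OBW}, Looker and Carnie \cite{LC} derived the effective tensor $\M$ and its symmetry. Convergence and positive definiteness were proved in \cite{AMP} for ideal electrolytes and in \cite{MSA} for the MSA model. Random media are treated in \cite{MP}, and other scalings in \cite{RMK}. Beyond symmetry and positivity, most of what is known on $\M$ comes from asymptotic regimes and from computations. Those of \cite{ABDMP,MSA} describe its variation with concentration, pore size and porosity, and find that non-ideality changes the numbers but not the qualitative picture. Recently Gupta and Narasimhan \cite{GN} obtained approximate closure formulas for $\M$ from several hundred three-dimensional simulations. The related question of the efficiency of energy conversion was raised by Osterle \cite{Ost}. For slits with no-slip walls and simple monovalent ions, van der Heyden et al.\ \cite{vdH} estimated a maximum of about $12\%$.

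Our goal is to decide which properties of $\M$ follow from (\ref{SI1})--(\ref{SI4}) and which belong to the geometries that were examined. This is the inverse, or {\bf G-closure}, problem, and we solve it in three dimensions. For a fixed electrolyte and a fixed constant $\Sigma\neq0$, the set of effective tensors is the whole cone of symmetric positive definite matrices. Furthermore, the maps
$$
(\mbox{model, composition})\ \longmapsto\ \M
$$
produced by single geometries are dense among all continuous maps with values in this cone. To our knowledge neither the range of $\M$ nor its closure was known, even for an ideal binary electrolyte.

The closest earlier result is the theorem of Milton and Cherkaev \cite{MC} that every elasticity tensor is approached by composites of a very stiff and a very soft phase. See also \cite{CES}, and \cite{CEM} for thermoelectricity. Sign reversals caused by microstructure are known for the Hall coefficient \cite{BM}, and for electro-osmosis when the walls carry charges of both signs \cite{Ajd}. Three features distinguish the present problem. No material coefficient can be chosen. The coefficients of the cell problem depend on the geometry through a nonlinear equation. Finally, one geometry has to serve for a continuum of electrolytes.

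We borrow several ideas. The periodic graph of Section \ref{secnet} is the diamond lattice, as in \cite{MC}. Series and parallel arrangements of membranes were studied by Kedem and Katchalsky \cite{KK}, and the corresponding matrix operations by Anderson and Duffin \cite{AD,And}. The encoding of arithmetic by sums and intersections of subspaces is von Staudt's, in the form used by von Neumann \cite{vN}. We also use obstacles of critical size \cite{CM,All} and the amplification of Neumann data by an oscillating boundary \cite{CFP}.

Section \ref{secnd} fixes the units and the assumptions. Section \ref{seceq} describes the equilibrium and shows that an electrolyte is determined by the projective geometry of its Donnan equilibria. In Section \ref{sechom} we recall the homogenized tensor and state the main result, Theorem \ref{thm.main}. Its algebraic part, a Stone--Weierstrass theorem for networks, is proved in Section \ref{secnet}. In Section \ref{secexist} the networks are turned into porous media. Section \ref{seceff} gives the optimal efficiency at bounded potential (Theorem \ref{thm.eff}).

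\section{Non-dimensional form}
\label{secnd}

The period of the medium is one of our unknowns, so it cannot serve as the unit of length. We fix once and for all a length $\ell_0$ and a concentration $n_c$, measure lengths and concentrations in these units, and set
$$
\psi=-\frac{e\Psi}{k_BT},\qquad \beta=\frac{e^2n_c\ell_0^2}{\mathcal{E}k_BT},\qquad s=\frac{e\Sigma\ell_0}{\mathcal{E}k_BT},\qquad {\rm Pe}_i=\frac{\ell_0^2k_BTn_c}{\eta D_i^0}.
$$
As in \cite{MSA}, the valencies are distinct and of both signs:
$$
z_1<\dots<z_N,\qquad z_1<0<z_N,\qquad z_j\neq0 .
$$
We write $m=N+1\geq3$.

In the MSA model we take ions of a common diameter $\sigma_c$, as in the homogenization theorem of \cite{MSA}. With $L_B$ the Bjerrum length, $b=L_B/\sigma_c$ and $\xi_c=\pi n_c\sigma_c^3/6$, the activity coefficients are
\begin{gather}
\ln\gamma_j=\ln\gamma^{HS}(\xi)-bz_j^2\frac{x}{1+x},\qquad \ln\gamma^{HS}(\xi)=\xi\frac{8-9\xi+3\xi^2}{(1-\xi)^3},\label{gamma}\\
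\xi=\xi_c\sum_kn_k<1,\qquad x^2(1+x)^2=6b\xi_c\sum_kz_k^2n_k,\quad x>0.\notag
\end{gather}
We keep the condition of \cite{MSA} on the size of the ions,
\begin{equation}
b\max_jz_j^2<6+4\sqrt2 ,\label{size}
\end{equation}
but $\xi_c$ need not be small.

The rescaled mobility matrix is $L={\rm diag}(n_i/{\rm Pe}_i)$ in the ideal case. In the MSA case we assume only that $L(n)$ is continuous, symmetric and positive definite. The explicit formulas of \cite{MSA} are meant for moderate concentrations. They may be continued beyond that range in any way which respects this assumption.

All the above data are now fixed. An {\bf electrolyte} $p$ consists of a model, ideal or MSA, and of reservoir concentrations $c\in(0,\infty)^N$ with $\sum z_jc_j=0$ (and $\xi_c\sum c_j<1$ in the MSA case). The set $\mathcal{P}$ of electrolytes is the disjoint union of these two sets of compositions.

A {\bf porous medium} is a smooth open set $Y_F\subset\RR^3$, invariant under a cubic lattice, such that $Y_F$ and the solid $\RR^3\setminus\overline{Y_F}$ are both non-empty and connected. Functions on $Y_F$ are periodic, and integrals are taken over one period. The bracket $\langle\cdot\rangle$ denotes the integral divided by the total volume of the period, so that $\langle 1_{Y_F}\rangle$ is the porosity.

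\section{Equilibrium solution}
\label{seceq}

At equilibrium the concentrations are functions $n(\psi)$ of the potential, and so is the charge density $g$. They are defined by
\begin{equation}
n_j\gamma_j(n)=c_j\gamma_j(c)e^{z_j\psi},\qquad g(\psi)=\beta\sum_{j=1}^Nz_jn_j(\psi).\label{boltz}
\end{equation}

\begin{lemma}
\label{lem.g}
The solution $n$ of (\ref{boltz}) is unique and is analytic in $(\psi,c)$. Furthermore $g(0)=0$ and $g'>0$.
\end{lemma}

\begin{proof}
The ideal case is explicit. In the MSA case, unique solvability for every $\psi$ under (\ref{size}) is proved in \cite[Section 6]{MSA}. The Jacobian $H$ of $n\mapsto(\ln n_j\gamma_j)_j$ is symmetric, and
$$
Hy\cdot y=\sum_j\frac{y_j^2}{n_j}+\xi_c\frac{8-2\xi}{(1-\xi)^4}\Big(\sum_jy_j\Big)^2-\frac{bx}{2(1+x)(1+2x)}\,\frac{(\sum_jz_j^2y_j)^2}{\sum_jz_j^2n_j}.
$$
Since $2(1+x)(1+2x)\geq(6+4\sqrt2)x$, the Cauchy--Schwarz inequality and (\ref{size}) show that $H$ is positive definite. The implicit function theorem gives analyticity and $g'=\beta H^{-1}z\cdot z>0$. Finally $n(0)=c$, so $g(0)=0$.
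\end{proof}

We shall need the Poisson--Boltzmann equation in periodic Lipschitz sets $Y$, with bounded volume and surface charges $\rho$ and $s$:
\begin{equation}
-\Delta\psi+g(\psi)=\rho\ \mbox{ in }Y,\qquad \nabla\psi\cdot\nu=s\ \mbox{ on }\p Y.\label{PB}
\end{equation}
An {\bf equilibrium} is a weak solution in $H^1(Y)\cap L^\infty(Y)$. By monotonicity there is at most one, and it is non-negative if $\rho,s\geq0$. In a physical medium $\rho=0$. The volume charge is an intermediate device, which will be removed.

Far from the walls, a constant volume charge $\rho$ produces the constant potential $g^{-1}(\rho)$. A unit flow of the fluid then carries the fluxes of solvent and ions given by the {\bf Donnan vector}
$$
v_p(\rho)=\big(1,\ n(g^{-1}(\rho))\big)\in\RR^m .
$$

\begin{lemma}
\label{lem.donnan}
Let $p,p'\in\mathcal{P}$, and let $I$ be an open interval on which $v_p$ and $v_{p'}$ are defined.

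(a) The vectors $v_p(\rho)$, $\rho\in I$, span $\RR^m$.

(b) If an invertible matrix $S$ satisfies $Sv_p(\rho)\in\RR v_{p'}(\rho)$ for all $\rho\in I$, then $p=p'$.
\end{lemma}

\begin{proof}
Regard the $n_j$ as functions of $\rho$, and let $X_p$ be the span of $1,n_1,\dots,n_N$. It contains the function $\rho=\beta\sum z_jn_j$. By analyticity, identities on $I$ extend to the whole range of $g$. We first prove three facts:
\begin{enumerate}
\item[(i)] $\dim X_p=m$;
\item[(ii)] if $\lambda\in X_p$ and $\rho\lambda\in X_p$, then $\lambda$ is constant;
\item[(iii)] for a given model, the space $X_p$ determines each line $\RR n_j$.
\end{enumerate}

In the ideal case $X_p$ is spanned by the exponentials $e^{z\psi}$ with $z\in\{0,z_1,\dots,z_N\}$, which gives (i). Multiplication by $\rho$ raises the largest exponent by $z_N$ and lowers the smallest by $|z_1|$, which gives (ii). The line $\RR n_j$ consists of the elements which are $O(\rho^{z_j/z_N})$ at $+\infty$ and $O(|\rho|^{z_j/z_1})$ at $-\infty$. This is (iii).

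In the MSA case, write $\asymp$ for equality up to a factor bounded above and below. By (\ref{gamma}), $n_j\asymp e^{z_j\psi}/\gamma^{HS}(\xi)$. As $\psi\to+\infty$ we get $\xi\gamma^{HS}(\xi)\asymp e^{z_N\psi}$, and hence
$$
1-\xi\asymp\psi^{-1/3},\qquad n_j\asymp e^{-(z_N-z_j)\psi},\qquad \rho^+-\rho\asymp\psi^{-1/3},
$$
where $\rho^+=\beta z_N/\xi_c$. Each ratio $n_j/n_{j+1}$ is therefore flat at $\rho^+$, that is, smaller than every power of $\rho^+-\rho$. It follows that $n_1,\dots,n_{N-1},1$ are linearly independent over the polynomials in $\rho$, because in a relation the last non-zero term would dominate the others. As $X_p$ is spanned by $n_1,\dots,n_{N-1},1,\rho$, this proves (i) and (ii). The flat elements of $X_p$ form the span of $n_1,\dots,n_{N-1}$, and their relative orders of magnitude determine the span of $n_1,\dots,n_j$ for each $j<N$. The same argument at $\rho^-=\beta z_1/\xi_c$ determines the span of $n_j,\dots,n_N$ for each $j>1$. These spaces and their intersections give (iii).

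Assertion (a) is (i). For (b), write $Sv_p=\lambda v_{p'}$. The first component shows that $\lambda\in X_p$, and the charge shows that $\rho\lambda\in X_p$. Thus $\lambda$ is constant and $X_p=X_{p'}$. The models of $p$ and $p'$ are then the same. Indeed, an MSA space contains a non-zero function which is flat at $\rho^+$, whereas an ideal space consists of functions analytic on $\RR$. By (iii), $n_j'=a_jn_j$ with constants $a_j$. Equality of the charges gives $\sum z_j(a_j-1)n_j=0$, so $a_j=1$ by (i). At $\rho=0$ we obtain $c=c'$.
\end{proof}

\section{Homogenization}
\label{sechom}

Let $\psi$ be an equilibrium in $Y$, and evaluate $n$ and $L$ at $\psi(y)$. A macroscopic force is a matrix $F\in\RR^{m\times3}$ with rows $F_0,\dots,F_N$. The row $F_0$ acts on the solvent, and $F_i$ is minus the gradient of the electrochemical potential of species $i$. The cell problems of \cite[Section 5]{MSA} can be written together as
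\begin{gather}
-\Delta\bu+\nabla\Pi=F_0+\sum_in_i(F_i+\nabla\phi_i),\qquad \div\bu=0,\label{cell1}\\
\bj_i=n_i\bu+\sum_kL_{ik}(F_k+\nabla\phi_k),\qquad \div\bj_i=0,\label{cell2}
\end{gather}
with $\bu=0$ and $\bj_i\cdot\nu=0$ on $\p Y$. The {\bf Onsager tensor} is defined by $\M F=\langle J\rangle$, where $J$ is the matrix with rows $\bu,\bj_1,\dots,\bj_N$. It equals the tensor of \cite{MSA} multiplied by the porosity and by the square of the period, which expresses it in units independent of the geometry. By uniqueness it does not depend on the lattice of periods used to compute it. The smallness assumptions in the convergence theorem of \cite{MSA} serve only to provide a bounded equilibrium and a positive definite $L$.

Call $J=(\bu,\bj_1,\dots,\bj_N)$ {\bf admissible} if $\bu\in H^1_0(Y)^3$, $\bj_i\in L^2(Y)^3$, and all these fields, extended by zero, are divergence free. Setting $\bw_i=\bj_i-n_i\bu$, the dissipation is
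$$
\D(J)=\Big\langle|\nabla\bu|^2+\sum_{i,k}(L^{-1})_{ik}\,\bw_i\cdot\bw_k\Big\rangle .
$$
System (\ref{cell1})--(\ref{cell2}) is the Euler equation of the coercive problem
\begin{equation}
\M F\cdot F=\max_{J\ {\rm admissible}}\ 2\langle F\cdot J\rangle-\D(J).\label{var}
\end{equation}
Smooth admissible fluxes with compact support in $Y$ are dense. This is \cite[Chapter I, Theorems 1.4 and 1.6]{Tem}, whose proof applies to a Lipschitz subset of a torus. Clearly $\M$ is symmetric. For a porous medium it is positive definite \cite{AMP,MSA}: since $Y_F$ is connected, $\langle J\rangle$ can take any value.

Our main result is the converse. Tensors are measured in the operator norm.

\begin{theorem}
\label{thm.main}
Let $s\neq0$, $0<\theta<1$ and $\delta>0$. Let $P\subset\mathcal{P}$ be compact, and let $\M^*$ be a continuous map from $P$ to the symmetric positive semi-definite matrices of size $3m$.

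(i) There is a porous medium $Y_F$, with porosity within $\delta$ of $\theta$, such that for every $p\in P$ problem (\ref{PB}) with $\rho=0$ and the constant surface charge $s$ has an equilibrium, and
$$
|\M(Y_F,p)-\M^*(p)|<\delta .
$$

(ii) If $P$ is finite and each $\M^*(p)$ is positive definite, then $Y_F$ can be chosen so that $\M(Y_F,p)=\M^*(p)$ for all $p\in P$.
\end{theorem}

The proof is completed in Section \ref{secexist}.

\begin{remark}
If $P$ is a point, the theorem says that a matrix is an effective tensor if and only if it is symmetric positive definite. For example, a uniformly negative solid can act as an almost perfect anion-selective membrane, and its electro-osmotic flow can have either direction.

If $P$ consists of the ideal and MSA models of one solution, then any two positive definite tensors are the predictions of these models for one and the same medium. The qualitative agreement observed in \cite{MSA} is therefore a property of the geometries used there.

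If $P$ is a range of compositions, the theorem shows that no monotonicity or convexity in the salinity, and no bound on a coefficient at one salinity in terms of the tensors at other salinities, holds for all media.
\end{remark}

\section{Networks of charged channels}
\label{secnet}

In a wide channel filled with the volume charge $\rho$, convection dominates diffusion, and the conductance is nearly a multiple of the rank one matrix $v_p(\rho)\otimes v_p(\rho)$. This will be justified in Section \ref{secexist}. Here we determine what networks of such channels can do.

Changing the signs of $\psi$ and of the valencies if necessary, we assume that $s>0$. We set
$$
I=(0,\rho_*),\qquad \rho_*=\tfrac12\min_{p\in P}g(1)>0 .
$$
To obtain exact equality in Theorem \ref{thm.main}(ii), we let the charges depend on a tuning parameter $f$ in a closed finite-dimensional ball $D$. For part (i), $D$ is a point. We write $t=(p,f)\in T=P\times D$, and from now on the target $\M^*$ is a continuous positive semi-definite function of $t$. A {\bf profile} is a continuous function $\rho:D\to I$, and we put $v_\rho(t)=v_p(\rho(f))$.

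Conductances $A$ and $B$ give $A+B$ in parallel and $A:B=(A^{-1}+B^{-1})^{-1}$ in series. Consider the finite sums $\sum\kappa_lv_{\rho_l}\otimes v_{\rho_l}$, with constants $\kappa_l>0$, which are positive definite at every $t\in T$. Such sums exist by Lemma \ref{lem.donnan}(a) and compactness. Let $\W$ be the smallest set of functions on $T$ which contains them and is stable under the two operations. It is a convex cone.

\begin{proposition}
\label{prop.SW}
Every continuous map from $T$ to the symmetric positive semi-definite $m\times m$ matrices is a uniform limit of elements of $\W$.
\end{proposition}

\begin{proof}
For a compact $K\subset T$, let $\C(K)$ be the uniform closure of the restrictions of $\W$ to $K$. It is a convex cone, it contains each $v_\rho\otimes v_\rho$, and its positive definite elements are stable under series connection. Fix $A\in\W$ and write $A[x]=Ax\cdot x$.

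{\it Step 1: sums and intersections.} For a continuous field $V$ of subspaces of $\RR^m$ over $K$, define the shorted matrix $A_V$ by
$$
A_V[x]=\min_{y\in V^\perp}A[x+y].
$$
It has range $V$ and depends continuously on $V$. Let $\LL$ be the set of fields $V$ such that $A_V\in\C(K)$. It is closed under uniform limits.

Suppose that $B,B'\in\C(K)$ have ranges $V,V'$, and that $V$, $V'$ and $V\cap V'$ have locally constant dimension. Put $B_\tau=\tau B+A/\tau$ and $B'_\tau=\tau B'+A/\tau$. Then
$$
(A:B_\tau:B'_\tau)[x]=\min_{y,y'}\ A[x+y+y']+B_\tau[y]+B'_\tau[y'] .
$$
Let $|x|=1$. Testing with bounded $y\in V^\perp$ and $y'\in V'^\perp$ bounds this minimum by $A_{V\cap V'}[x]+C/\tau$. Conversely, at the minimum $y+y'$ is bounded and lies within $C\tau^{-1/2}$ of $V^\perp+V'^\perp=(V\cap V')^\perp$. The constants are uniform on $K$, because the dimensions are locally constant. Hence $A:B_\tau:B'_\tau\to A_{V\cap V'}$ uniformly as $\tau\to\infty$, and $V\cap V'\in\LL$.

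Taking $B=B'$, we see that $\LL$ contains the range of any element of $\C(K)$ of locally constant rank. This applies to $v_\rho\otimes v_\rho$ and to $A_V+A_{V'}$. Thus $\LL$ contains the lines $\RR v_\rho$, and it is stable under sums and intersections whenever the result has locally constant dimension.

{\it Step 2: arithmetic.} Suppose that there are constants $\rho_0,\dots,\rho_m\in I$ such that any $m$ of the vectors $v_{\rho_i}$ are independent at every point of $K$. Rescaling $v_{\rho_1},\dots,v_{\rho_m}$ gives a continuous frame $b_1,\dots,b_m$ with $\sum b_i=v_{\rho_0}$. We denote spans by square brackets and set, for $i\neq j$,
$$
R_{ij}=\{\varphi\in C(K):\ [b_i-\varphi b_j]\in\LL\}.
$$
The line $[b_i+b_j]$ is the intersection of $[b_i,b_j]$ with the span of $v_{\rho_0}$ and the other $b_k$. So $-1\in R_{ij}$. For distinct $i,j,k$ we have
\begin{align*}
[b_i-\varphi b_j,\ b_j-\chi b_k]\cap[b_i,b_k]&=[b_i-\varphi\chi b_k],\\
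[b_i-\varphi b_j,\ b_k]\cap[b_i-\chi b_k,\ b_j]&=[b_i-\varphi b_j-\chi b_k],\\
[b_i-\varphi b_j-\chi b_k,\ b_j-b_k]\cap[b_i,b_j]&=[b_i-(\varphi+\chi)b_j].
\end{align*}
The first identity gives $R_{ij}R_{jk}\subset R_{ik}$. Since $m\geq3$, each $R_{ij}$ contains $1$, all these sets coincide with one set $R$, and $R$ is stable under products. The other two identities show that $R$ is stable under sums. It contains the inverses of its nowhere vanishing elements, since $[b_i-\varphi b_j]=[b_j-\varphi^{-1}b_i]$. Hence it contains the rational constants. Being closed, $R$ is a closed subalgebra of $C(K)$ containing all constants. Moreover
\begin{equation}
\Big[b_1+\sum_{j\geq2}\varphi_jb_j\Big]\in\LL\quad\Longleftrightarrow\quad\varphi_2,\dots,\varphi_m\in R.\label{coord}
\end{equation}
Indeed, adding the $b_k$, $k\neq1,j$, to this line or to $[b_1+\varphi_jb_j]$ gives the same hyperplane. The first line is the intersection of these hyperplanes, and the second is the intersection of one of them with $[b_1,b_j]$.

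{\it Step 3: one and two points.} By Lemma \ref{lem.donnan}(a), $\det(v_p(\rho_1),\dots,v_p(\rho_m))$ is a non-zero analytic function on $I^m$. Generic constants $\rho_0,\dots,\rho_m$ therefore provide a frame near any two given points of $T$. For $K=\{t\}$, (\ref{coord}) and closedness show that $\LL$ contains all lines. So $\C(\{t\})$ contains all positive semi-definite matrices.

Now let $t=(p,f)\neq t'=(p',f')$. We claim that for some profile $\rho$ the line $\RR v_\rho$ has the form (\ref{coord}) near $t$ and $t'$, with $\varphi_j(t)\neq\varphi_j(t')$ for some $j$. Note that the $b_1$-coordinates of $v_p(\rho)$ and $v_{p'}(\rho)$ vanish only for a discrete set of values of $\rho$. If $p\neq p'$, a constant profile works. Otherwise the matrix sending the frame at $t$ to the frame at $t'$ would contradict Lemma \ref{lem.donnan}(b). If $p=p'$, the two frames are equal, and we take a profile with distinct generic values at $f$ and $f'$. It works because distinct Donnan vectors are not proportional.

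Let $K=U\cup U'$, where $U,U'$ are compact neighborhoods of $t,t'$, so small that $\varphi_j(U)\cap\varphi_j(U')=\emptyset$. By the Weierstrass theorem, $1_{U'}\in R$. With indices taken modulo $m$, the field
$$
\sum_{i=1}^m\big([b_i]\cap[b_i-1_{U'}b_{i+1}]\big)
$$
belongs to $\LL$. It equals $\RR^m$ on $U$ and $\{0\}$ on $U'$. Thus $1_UA\in\C(K)$.

{\it Step 4: patching.} Call a pair of sets $(U,U')$ separated if for every $\tau>0$ some $S\in\W$ satisfies $S\geq\tau\,{\rm Id}$ on $U$ and $S\leq\tau^{-1}{\rm Id}$ on $U'$. By Step 3, distinct points have separated neighborhoods. Series connections allow finite unions of the second set, and parallel connections allow finite unions of the first. Hence any two disjoint compact sets are separated. Given a compact $K\subset T$, choose $S_k$ for $\tau=k$ and the pair $(K,\{{\rm dist}(\cdot,K)\geq1/k\})$. For $B\in\W$ we then have $B:S_k\to1_KB$, pointwise and boundedly.

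Consider a continuous linear form which is non-negative on $\W$. It can be written $B\mapsto\int_T{\rm tr}(EB)\,d\mu$, with $\mu$ a finite positive measure and $E$ bounded and symmetric. By dominated convergence, $\int_K{\rm tr}(EB)\,d\mu\geq0$ for all compact $K$ and all $B\in\W$. So ${\rm tr}(EB)\geq0$ almost everywhere, simultaneously for a countable dense subset of $\W$. By the one-point case, $E$ is positive semi-definite almost everywhere. The form is thus non-negative on every positive semi-definite map, and the Hahn--Banach theorem concludes the proof.
\end{proof}

We now introduce the directions of space. A {\bf network} is a finite connected graph, with multiple edges and loops allowed. Each edge $e$ goes from a vertex $e^-$ to a vertex $e^+$. It has a weight $\kappa_e>0$, a profile $\rho_e$, and a label $k_e$ in the canonical basis $\{\be^1,\be^2,\be^3\}$. With $v_e=v_{\rho_e}(t)$, the energy of the network is
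\begin{equation}
Q_t(F)=\min_\phi\sum_e\kappa_e(v_e\cdot G_e)^2,\qquad G_e=Fk_e+\phi(e^+)-\phi(e^-),\label{Q}
\end{equation}
where $\phi$ maps the vertices to $\RR^m$.

\begin{proposition}
\label{prop.net}
There is a network such that $|Q_t(F)-\M^*(t)F\cdot F|\leq\delta/4$ for all $t\in T$ and $|F|=1$. The minimum in (\ref{Q}) is attained at potentials $\phi$ which are bounded uniformly in such $t$ and $F$.
\end{proposition}

\begin{proof}
By a partition of unity, $\M^*(t)F\cdot F$ is uniformly close to a finite sum of terms $\varphi(t)(A\cdot F)^2$, with $\varphi\geq0$ continuous and $A\in\RR^{m\times3}$ constant. Since $m\geq3$, we may take $A$ of rank three. When two networks are glued at one vertex their energies add. It is thus enough to treat one term. For the moment we also allow the label $0$.

Let $a_1,a_2,a_3$ be the columns of $A$, and let $a_0=-a_1-a_2-a_3$. Join two vertices by four edges with labels $k_0=0$ and $k_i=\be^i$. The four numbers $a_i\cdot(Fk_i+\phi)$ have sum $A\cdot F$, and the last three are arbitrary as $\phi$ ranges over $\RR^m$. Therefore
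$$
\min_{\phi\in\RR^m}\sum_{i=0}^34\varphi(t)\big(a_i\cdot(Fk_i+\phi)\big)^2=\varphi(t)(A\cdot F)^2,
$$
with a minimizer which is linear in $F$ and independent of $t$. Adding $\ep\,{\rm Id}$ to the conductances $4\varphi\,a_i\otimes a_i$ changes the minimum by $O(\ep)$. By Proposition \ref{prop.SW}, the new conductances lie between $(1-\ep)B_i$ and $(1+\ep)B_i$ for some $B_i\in\W$. So $\min_\phi\sum B_i[Fk_i+\phi]=\varphi(t)(A\cdot F)^2+O(\ep)$.

Replace the $i$-th edge by the series-parallel graph which defines $B_i$. Give the label $k_i$ to the edges entering its last vertex, and the label $0$ to the others. This leaves the minimum unchanged. Only positive definite conductances have been connected, so the minimizer is unique up to a constant and is continuous in $t$.

Finally, replace each edge $e$ with label $0$ by two edges going from $e^-$ and from $e^+$ to a new vertex, with label $\be^1$, weight $2\kappa_e$ and profile $\rho_e$. An optimal potential at the new vertex is $\frac12(\phi(e^-)+\phi(e^+))-F\be^1$. It is bounded, and the energy is again unchanged.
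\end{proof}

\section{Existence of a porous medium with prescribed Onsager tensor}
\label{secexist}

We say that a family of charged periodic sets, indexed by $f\in D$, is {\bf accurate} if for every $t=(p,f)\in T$ it has an equilibrium and $|\M(t)-\M^*(t)|<\delta$. We construct three accurate families in succession. In a first step the network is realized by long tubes containing a volume charge. In a second step this charge is transferred to fibres so thin that they hardly slow the flow. Their surface charge is very large, and in a third step we reduce it to the prescribed value $s$ by making them rough.

\medskip

We begin with the skeleton of the tubes. The tubes must be long, so that the junctions have negligible resistance, and yet their number per unit area must not tend to zero. We achieve this by placing the junctions on widely spaced oblique planes. For a large integer $\ell$, let
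$$
\sigma(x)=x_1+x_2+x_3,\quad \Lambda_0=\{x\in\ZZ^3:\sigma(x)=0\},\quad \Lambda_\ell=\{x\in\ZZ^3:\sigma(x)\in\ell\ZZ\}.
$$
Note that $\Lambda_\ell$ has covolume $\ell$ and contains $\ell\ZZ^3$.

Take the network of Proposition \ref{prop.net}. At one vertex $o$ add three loops with label $\be^1$, and with weights so small that the error in that proposition remains at most $\delta/2$. We assign a shift $\tau_e\in\Lambda_0$ to each edge. For two of the new loops the shifts form a basis of $\Lambda_0$, and all the other shifts are zero.

Choose generic points $y_e$ in the plane $\sigma=0$, so that the families of lines $y_e+\Lambda_0+\RR k_e$ are pairwise disjoint. The {\bf long segments} are
$$
x+y_e+[1,\ell-1]k_e,\qquad x\in\Lambda_\ell .
$$
The porosity will be supplied by dead ends. The projection of the above lines on the $(x_2,x_3)$-torus is a closed null set. In its complement choose finitely many disjoint closed discs of total area $\theta$. Over each disc take a cylinder parallel to $\be^1$, with flat ends and rounded edges, whose axis runs from $\sigma=4$ to $\sigma=\ell-4$. We call it a reservoir, and we prolong its axis by a segment down to a foot on the plane $\sigma=1$.

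For each vertex $\alpha$, choose a polygonal tree $\mathcal{T}_\alpha$ in the slab $|\sigma|\leq1$ joining the points
$$
y_e+k_e\quad(e^-=\alpha),\qquad y_e-k_e-\tau_e\quad(e^+=\alpha),
$$
and, if $\alpha=o$, the feet of the reservoirs. By general position in three dimensions, we can assume that the trees and their $\Lambda_0$-translates are pairwise disjoint, touch $|\sigma|=1$ only at these points, and make a non-zero angle there with the long segments. The trees do not depend on $\ell$.

The skeleton is the union of the $\Lambda_\ell$-translates of all these pieces. The long segment $(e,x)$ joins $\mathcal{T}_{e^-}+x$ to $\mathcal{T}_{e^+}+x+\ell k_e+\tau_e$. The displacements along the three loops generate $\Lambda_\ell$, so the skeleton is connected.

Now let $R$ be large and dilate the skeleton by $R^2$. Replace the long segments by circular cylinders of radius $r_eR$, where
$$
\pi r_e^4/8=\kappa_e ,
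$$
and the other segments by cylinders of radius $R$. There are finitely many types of nodes. At each of them we join the adjacent pieces by a fixed smooth shape, dilated by $R$. At the ends of a long segment we choose this shape to be a chamber, across which the long cylinder can be prolonged until it meets a flat wall at a right angle. We obtain a smooth regular neighborhood $Y$ of the dilated skeleton. It is connected, and so is its complement, because a graph does not separate $\RR^3$. Its period has volume $\ell R^6$, and its porosity is $\theta+O(\ell^{-1}+R^{-2})$.

The {\bf core} of a long cylinder is the coaxial cylinder of radius $r_eR-1$ which runs from one flat wall to the other. We set $\rho=\rho_e(f)$ in the cores and $\rho=0$ elsewhere. The walls carry the charge $s$.

\begin{proposition}
\label{prop.tubes}
If $R$ and then $\ell$ are large enough, the family $(Y,\rho,s)$ is accurate.
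\end{proposition}

\begin{proof}
The constants $c,C$ are independent of $R$, $\ell$, $t$ and of $F$ with $|F|=1$. The constant $C_R$ may depend on $R$. We denote by $\mathcal{Z}_e$ the tube, that is, the part of a long cylinder lying between its two chambers. There is one tube per edge in each period, and its length is $\ell R^2-O(R^2)$. Removing the tubes from $Y$ leaves one junction for each vertex $\alpha$ and each $x\in\Lambda_\ell$.

{\it The equilibrium.} The distance $d$ to $\p Y$ is smooth on $\{d<cR\}$, where $|\Delta d|\leq C/R$. Let $d_0=2s/\rho_*$ and
$$
\bar\psi=1+\frac{s}{2d_0}(d_0-d)_+^2 .
$$
Then $\nabla\bar\psi\cdot\nu=s$, and $\Delta\bar\psi\leq2s/d_0=\rho_*$ for large $R$. Since $g(\bar\psi)\geq2\rho_*$ and $\rho\leq\rho_*$, the function $\bar\psi$ is a supersolution of (\ref{PB}). As $0$ is a subsolution, there is an equilibrium, and $0\leq\psi\leq C$. In particular $n$, $L$, $L^{-1}$ and $1/g'$ are uniformly bounded on the range of $\psi$.

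In a core, $\chi=\psi-g^{-1}(\rho_e)$ is bounded and solves $-\Delta\chi+V\chi=0$ with $V\geq c^2$. We compare it, on balls contained in the core, with multiples of $\sinh(cr)/r$. Writing $v_e=(1,n^e)$, we obtain
\begin{equation}
|n-n^e|\leq Ce^{-c\,{\rm dist}(y,\p\mathcal{Z}_e)}\ \mbox{ in }\mathcal{Z}_e,\qquad \int_{\mathcal{Z}_e}|n-n^e|^2\leq C\ell R^3 .\label{decay}
\end{equation}

{\it Lower bound.} Let $\phi$ be a bounded minimizer in (\ref{Q}). It satisfies Kirchhoff's law at each vertex $\alpha$:
\begin{equation}
\sum_{e^+=\alpha}\kappa_e(v_e\cdot G_e)v_e=\sum_{e^-=\alpha}\kappa_e(v_e\cdot G_e)v_e .\label{kirch}
\end{equation}
In $\mathcal{Z}_e$, with $r$ the distance to the axis, take the Poiseuille flux
$$
J=v_e\otimes\bu,\qquad \bu=\tfrac14(v_e\cdot G_e)(r_e^2R^2-r^2)\,k_e .
$$
Its flow through a section is $R^4\kappa_e(v_e\cdot G_e)v_e$. By (\ref{kirch}), each row of $J$ has zero net flow into each junction. A junction with its reservoirs cut off is a bounded Lipschitz domain independent of $\ell$. So each row extends to it as a divergence free $H^1$ field of norm at most $C_R$, vanishing on the rest of the boundary. With $J=0$ in the reservoirs, we get an admissible flux.

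In the tubes $\bw_i=(n^e_i-n_i)\bu$ and $|\bu|\leq CR(r_eR-r)$. By (\ref{decay}), $\int_{\mathcal{Z}_e}|\bw|^2\leq C\ell R^5+C_R$. Dividing by the volume $\ell R^6$, we deduce from (\ref{var}) that
$$
\M F\cdot F\geq\sum_e\kappa_e\big(2(v_e\cdot Fk_e)(v_e\cdot G_e)-(v_e\cdot G_e)^2\big)-\frac CR-\frac{C_R}\ell .
$$
By (\ref{kirch}), the sum equals $Q_t(F)$.

{\it Upper bound.} Define $\Phi:Y\to\RR^m$ to be the constant $R^2(Fx+\ell\phi(\alpha))$ on the junction $(\alpha,x)$, and to be affine along each tube. Then $\Phi(y)-Fy$ is periodic and belongs to $H^1$. On $\mathcal{Z}_e$ we have $\nabla\Phi=\hat G_e\otimes k_e$ with $\hat G_e=G_e+O(1/\ell)$. Hence every admissible $J$ satisfies
$$
\int_YF\cdot J=\int_Y\nabla\Phi\cdot J=\sum_e\int_{\mathcal{Z}_e}\hat G_e\cdot Jk_e .
$$
In $\mathcal{Z}_e$ we write $J=v_e\otimes\bu+(0,n-n^e)\otimes\bu+(0,\bw)$. Let $\D_e$ be the integral of the dissipation over $\mathcal{Z}_e$. Testing with the Poiseuille profile in each section gives
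$$
\Big|\int_{\mathcal{Z}_e}\bu\cdot k_e\Big|\leq(\kappa_e\ell R^6\,\D_e)^{1/2}.
$$
By (\ref{decay}) and Poincar\'e's inequality, $\int_{\mathcal{Z}_e}|n-n^e||\bu|\leq C(\ell R^5\D_e)^{1/2}$. Also $\int_{\mathcal{Z}_e}|\bw|\leq C(\ell R^4\D_e)^{1/2}$. Therefore
$$
2\int_{\mathcal{Z}_e}\hat G_e\cdot Jk_e-\D_e\leq\ell R^6\big(\sqrt{\kappa_e}\,|v_e\cdot G_e|+CR^{-1/2}+C/\ell\big)^2 .
$$
Summing over $e$ and discarding the dissipation in the junctions, we get $\M F\cdot F\leq Q_t(F)+CR^{-1/2}+C/\ell$.
\end{proof}

We fix $R$ and $\ell$ in this way, with a porosity within $\delta/2$ of $\theta$. The two remaining steps rely on a stability lemma. In its statement a charge is a measure $dq=\rho\,dy+s\,dS$ with bounded non-negative densities.

\begin{lemma}
\label{lem.stab}
Let $Y_k\subset Y$ be Lipschitz open sets with the same periods and with charges $q_k$, $q$. Assume that $|Y\setminus Y_k|\to0$, that $p_k\to p$ in $\mathcal{P}$, and that $(Y,q,p)$ has an equilibrium $\psi$. Assume also the following.

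(a) There are uniformly bounded extension operators $H^1(Y_k)\to H^1(Y)$.

(b) There are $\omega_k\in H^1(Y_k)$, bounded in $L^\infty$ and tending to $0$ in $L^2$, such that the forms
$$
\lambda_k(\chi)=\int\chi\,dq_k-\int_{Y_k}\nabla\omega_k\cdot\nabla\chi,\qquad \chi\in H^1(Y_k),
$$
satisfy $|\lambda_k(\chi)|\leq C\|\chi\|_{W^{1,1}(Y_k)}$, and $\lambda_k(\chi)\to\int\chi\,dq$ for smooth periodic $\chi$.

Then $(Y_k,q_k,p_k)$ has an equilibrium for large $k$, and
\begin{equation}
\limsup_{k\to\infty}\M_kF\cdot F\leq\M F\cdot F .\label{usc}
\end{equation}
If $J_k$ and $J$ are admissible in $Y_k$ and $Y$, and $J_k\to J$ in $L^2$, then
\begin{equation}
\D_k(J_k)-\langle|\nabla\bu_k|^2\rangle\to\D(J)-\langle|\nabla\bu|^2\rangle .\label{ionic}
\end{equation}
\end{lemma}

\begin{proof}
Let $H>\sup\psi$. For each electrolyte, replace $g$ outside $[0,H]$ by its continuous extension with slope one, and call the result $\tilde g$. The modified problem in $Y_k$ is strongly monotone, uniformly in $k$, and has a unique solution $\psi_k\geq0$. The function $\varphi_k=\psi_k-\omega_k$ satisfies
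\begin{equation}
\int_{Y_k}\nabla\varphi_k\cdot\nabla\chi+\tilde g_k(\varphi_k+\omega_k)\chi=\lambda_k(\chi).\label{mod}
\end{equation}
Taking $\chi=\varphi_k$ bounds $\varphi_k$ in $H^1$. By (a) and (b), each weak limit of its extensions solves the modified problem in $Y$, and thus equals $\psi$. Hence $\|\varphi_k-\psi\|_{L^2(Y_k)}\to0$.

We now bound $\varphi_k$ from above, for large $k$, with constants independent of $H$. Let $E_l=\{\varphi_k>l\}$. Since $\|\varphi_k\|_{L^2}\leq1+\|\psi\|_{L^2}$, we have $|E_l|\leq C/l^2$. Take $\chi=(\varphi_k-l)_+$ in (\ref{mod}). As $\tilde g_k(\psi_k)\geq0$, and as (a) gives a uniform Sobolev inequality,
$$
\|\nabla\chi\|_{L^2}^2\leq C|E_l|^{1/2}\|\chi\|_{H^1},\qquad \|\chi\|_{L^2}\leq C|E_l|^{1/3}\|\chi\|_{H^1}.
$$
For $l$ above a fixed level this yields $\|\chi\|_{L^6}\leq C|E_l|^{1/2}$. Thus $|E_{l'}|\leq C(l'-l)^{-6}|E_l|^3$ for $l'>l$, and Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} gives $\varphi_k\leq C_1$. If $H$ was chosen larger than $C_1+\sup_k\|\omega_k\|_{L^\infty}$, then $\psi_k$ is an equilibrium for large $k$.

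Extend $\psi_k$ by $\psi$ to $Y$. The coefficients $n$, $L$ and $L^{-1}$ of the $k$-th problem are then uniformly bounded and converge in measure, which proves (\ref{ionic}). The maximizers of (\ref{var}) in $Y_k$, extended by zero, are admissible in $Y$ and bounded in $H^1\times L^2$. Weak lower semi-continuity of the dissipation gives (\ref{usc}).
\end{proof}

For the second step, let $\ep>0$ and $h>0$ be small, and put
$$
a=\frac h2\exp\Big(-\frac1{\ep h^2}\Big).
$$
Cover the section of each core by a grid of squares of side $h$. For each square contained in the section, remove from $Y$ a {\bf fibre} of radius $a$, centered on the square and running from one flat wall to the other. Call the resulting Lipschitz set $Y_h$. Both phases remain connected. We suppress the volume charge, keep the charge $s$ on the old walls, and give the fibres in the core of $e$ the surface charge
$$
s_e(f)=\frac{\rho_e(f)h^2}{2\pi a}.
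$$

\begin{proposition}
\label{prop.fibres}
If $\ep$ and then $h$ are small enough, this family is accurate.
\end{proposition}

\begin{proof}
Near a fibre we use coordinates $(y',y_3)$ with axis $y'=0$, and we set $r=|y'|$. We first check the hypotheses of Lemma \ref{lem.stab}, for fixed $\ep$, along any sequences $h_k\to0$ and $t_k\to t$.

For (a), let $\bar\chi(y_3)$ be the mean of $\chi$ on the annulus $a<r<2a$ at height $y_3$. Reflect $\chi-\bar\chi$ across $r=a$, cut it off in $a/2<r<a$, and add $\bar\chi$ back. By the Poincar\'e--Wirtinger inequality in the annulus, this extension is bounded in $H^1$ and in $W^{1,1}$, uniformly in $h$.

For (b), let $\omega_h$ be the function of $r$ defined on $a<r<h/2$ by
$$
\Delta\omega_h=\rho_h:=\frac{\rho_eh^2}{\pi(h^2/4-a^2)},\qquad \omega_h=\p_r\omega_h=0\ \mbox{ at }r=h/2 .
$$
Set $\omega_h=\rho_h=0$ outside these shells. Then $-2\pi r\,\p_r\omega_h=\pi\rho_h(h^2/4-r^2)$. It follows that $\nabla\omega_h\cdot\nu=s_e$ on the fibres and
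$$
0\leq\omega_h\leq\frac{\rho_*h^2}{2\pi}\ln\frac h{2r}\leq\frac{\rho_*}{2\pi\ep},\qquad \|\omega_h\|_{L^2}\leq Ch^2 .
$$
On the flat walls $\nabla\omega_h\cdot\nu=0$. Green's formula gives
$$
\lambda_h(\chi)=s\int_{\p Y\cap\p Y_h}\chi\,dS+\int_{Y_h}\rho_h\chi .
$$
The functions $\rho_h$ are bounded and converge weakly to $\rho$. Together with the extension and the trace inequality in $W^{1,1}(Y)$, this proves (b).

Next we adapt test fluxes to the fibres. Let $\mathbf{b}$ be smooth, divergence free and compactly supported in $Y$. In the cylinder $r<h/2$ we have $\mathbf{b}=\curl\mathbf{A}$, where
$$
\mathbf{A}(y)=\int_0^1\big(-\tau y_2b_3,\ \tau y_1b_3,\ y_2b_1-y_1b_2\big)\,d\tau
$$
and $\mathbf{b}$ is evaluated at $(\tau y',y_3)$. The field $\mathbf{A}$ is bounded in $C^2$, satisfies $|\mathbf{A}|\leq Cr$, and vanishes near the flat walls. Fix a smooth function $\Theta:\RR\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
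$$
\mathbf{b}_h=\mathbf{b}-\sum_{\rm fibres}\curl\Big(\Theta\Big(\ep h^2\ln\frac h{2r}\Big)\mathbf{A}\Big).
$$
This field is smooth and divergence free, and it vanishes in the fibres. In each shell,
$$
|\mathbf{b}_h-\mathbf{b}|\leq C\ep h^2\Big(1+\ln\frac h{2r}\Big),\qquad |\nabla(\mathbf{b}_h-\mathbf{b})|\leq\frac{C\ep h^2}r .
$$
There are $O(h^{-2})$ fibres, and $\ln(h/2a)=1/(\ep h^2)$. Hence $\mathbf{b}_h\to\mathbf{b}$ in $L^2$, and $\limsup\|\nabla(\mathbf{b}_h-\mathbf{b})\|_{L^2}^2\leq C\ep$. We apply this to the rows of a smooth compactly supported admissible $J$. By (\ref{var}) and (\ref{ionic}),
\begin{equation}
\liminf_{k\to\infty}\M_kF\cdot F\geq2\langle F\cdot J\rangle-\D_t(J)-C_J\sqrt\ep ,\label{lsc}
\end{equation}
where $\D_t$ is the dissipation of $(Y,\rho,s)$ and $C_J$ does not depend on $\ep\leq1$ or on $t$.

It remains to choose $\ep$. By Proposition \ref{prop.tubes}, for each $t$ and each $F$ with $|F|=1$ there is such a $J$ with
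$$
2\langle F\cdot J\rangle-\D_t(J)>\M^*(t)F\cdot F-\delta .
$$
Both sides are continuous in $(t,F)$, by Lemma \ref{lem.stab} with $Y_k=Y$. By compactness finitely many $J$ suffice, and the inequality holds with a uniform margin. We choose $\ep$ so that all the $C_J\sqrt\ep$ are smaller than this margin.

Suppose that accuracy fails for a sequence $h_k\to0$, at points $t_k$. We may assume that $t_k\to t$. For large $k$ the equilibrium exists, and $\M_k$ is bounded by (\ref{usc}). By (\ref{usc}) and (\ref{lsc}), every limit point of $\M_k$ is at distance less than $\delta$ from $\M^*(t)$. This is a contradiction.
\end{proof}

We fix such $\ep$ and $h$, with $h$ so small that $s_e(f)>s$ for all $e$ and $f$ and that the fibres have volume fraction less than $\delta/4$. The third step gives a version of Theorem \ref{thm.main}(i) with a parameter.

\begin{proposition}
\label{prop.final}
There is an accurate family of porous media $Y_F(f)$, $f\in D$, with no volume charge, with the constant surface charge $s$, and with porosity within $\delta$ of $\theta$. For each $p\in P$ the map $f\mapsto\M(Y_F(f),p)$ is continuous.
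\end{proposition}

\begin{proof}
The only edges of $Y_h$ are the circles where the fibres meet the flat walls. Round them at the scale $1/k$ with a fixed profile. This gives smooth, uniformly Lipschitz subsets of $Y_h$, and alters an area $O(1/k)$. Then, in polar coordinates $(r,\vartheta)$ around each fibre, apply the map
$$
r\ \longmapsto\ r+\frac{aA_e(f)}k\,\chi(r)(1+\cos k\vartheta).
$$
Here $\chi\geq0$ is a cut-off function, supported in $(a/2,2a)$ and equal to $1$ near $a$. The amplitude $A_e(f)>0$ is defined by
$$
\frac s{2\pi}\int_0^{2\pi}\big(1+A_e(f)^2\sin^2\vartheta\big)^{1/2}d\vartheta=s_e(f),
$$
and it is continuous in $f$. For large $k$ the map is a diffeomorphism which preserves the flat walls and enlarges the fibres. It is bi-Lipschitz, uniformly in $k$ and $f$. The images $Y_k(f)\subset Y_h$ are porous media with uniform extension and trace constants, and they eventually contain any compact subset of $Y_h$.

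Let $t_k=(p_k,f_k)\to t$. On a rough fibre, the area element is
$$
a\big((1+A_e^2\sin^2k\vartheta)^{1/2}+O(1/k)\big)\,d\vartheta\,dy_3 .
$$
So the measures $s\,dS$ on $\p Y_k(f_k)$ converge weakly to the surface charge of $Y_h$. Lemma \ref{lem.stab} applies with $\omega_k=0$. Every compactly supported admissible $J$ is admissible in $Y_k(f_k)$ for large $k$. Hence (\ref{usc}) and (\ref{ionic}) show that the tensors converge to that of $Y_h$ at $t$. By compactness of $T$, as in the previous proof, the family $Y_k(f)$ is accurate for large $k$. We fix such a $k$, large enough for the porosity as well, and set $Y_F(f)=Y_k(f)$.

These media are the images of one smooth set under diffeomorphisms which depend continuously on $f$ in $C^\infty$. Since $g'>0$, the implicit function theorem in H\"older spaces shows that the transported equilibrium is continuous in $f$. The Piola transform then turns (\ref{var}) into a coercive problem on a fixed space, with coefficients continuous in $f$. This proves the last assertion.
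\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Part (i) is Proposition \ref{prop.final} with $D$ reduced to a point.

For (ii), consider the space of families $f=(f_p)_{p\in P}$ of symmetric matrices, with the norm $\max_p|f_p|$. Let $D$ be the closed ball of radius $\delta$ centered at $f^*=(\M^*(p))_{p\in P}$. Decreasing $\delta$, we may assume that $D$ consists of positive definite families. Apply Proposition \ref{prop.final} to the target $(p,f)\mapsto f_p$. The map
$$
f\ \longmapsto\ f^*+f-\big(\M(Y_F(f),p)\big)_{p\in P}
$$
is continuous and sends $D$ into itself. By Brouwer's theorem it has a fixed point $f$. Then $\M(Y_F(f),p)=\M^*(p)$ for all $p\in P$.
\end{proof}

\section{Efficiency of energy conversion}
\label{seceff}

We now fix one electrolyte. For the solution of (\ref{cell1})--(\ref{cell2}), the dissipated power $\M F\cdot F$ is the sum of a hydraulic and an electrochemical power,
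$$
P_h=\Big(F_0+\sum_ic_iF_i\Big)\cdot\langle\bu\rangle,\qquad P_c=\sum_iF_i\cdot\langle\bj_i-c_i\bu\rangle .
$$
For an electric field, $F_i=z_i\mathbf{E}$, these are the work of the pressure and the product of the field and the current. If one of the two powers is negative, the medium converts energy, with the {\bf efficiency}
$$
{\rm Eff}=-\frac{\min(P_h,P_c)}{\max(P_h,P_c)}<1 .
$$
Theorem \ref{thm.main} shows that ${\rm Eff}$ can be arbitrarily close to $1$, even for purely electric forces on the ions. Indeed, take $\M^*=(v\otimes v+\ep\,{\rm Id})\otimes{\rm Id}_3$ with $v=(1,z_1,\dots,z_N)$, and $|z|^2\mathbf{E}=-\tau F_0$ with $0<\tau<1$. Then ${\rm Eff}\to\tau$ as $\ep\to0$.

The potential is large on the fibres of Section \ref{secexist}. The next theorem shows that this cannot be avoided. Define
$$
W(\psi)=L^{-1}(n-c)\cdot(n-c),\qquad Z(\zeta)=\sup_{0<|\psi|<\zeta}(\zeta-|\psi|)\frac{W(\psi)}{|g(\psi)|}<\infty,
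$$
where $n$ and $L$ are evaluated at $\psi$. The passage from a figure of merit $Z$ to an efficiency is classical \cite{KC}. The point here is that $Z(\zeta)$ does not involve the geometry.

\begin{theorem}
\label{thm.eff}
Let $\zeta>0$. Consider all smooth periodic pore spaces, with a solid which need not be connected, and all bounded surface charges $s(y)$ for which (\ref{PB}) with $\rho=0$ has an equilibrium satisfying $|\psi|\leq\zeta$. Over these media and over all forces $F$,
$$
\sup{\rm Eff}=\frac{\sqrt{1+Z(\zeta)}-1}{\sqrt{1+Z(\zeta)}+1}.
$$
\end{theorem}

\begin{proof}
It is equivalent to prove that the supremum of $|P_h-P_c|/(P_h+P_c)$ is $\sqrt{1+Z}$.

By the maximum principle, $\varphi=\zeta-|\psi|$ is positive inside the pores. By Kato's inequality, $-\Delta\varphi\geq|g(\psi)|$. Testing with $|\bu|^2/\varphi$, for $\bu$ smooth and compactly supported, gives $\langle|g(\psi)||\bu|^2/\varphi\rangle\leq\langle|\nabla\bu|^2\rangle$. We deduce the Hardy inequality
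\begin{equation}
\langle W(\psi)|\bu|^2\rangle\leq Z\langle|\nabla\bu|^2\rangle\qquad\mbox{for all }\bu\in H^1_0 .\label{hardy}
\end{equation}
For the solution of the cell problem, set
$$
A=\langle|\nabla\bu|^2\rangle,\qquad B=\langle L^{-1}\bw\cdot\bw\rangle,\qquad X=\big\langle L^{-1}\bw\cdot((n-c)\otimes\bu)\big\rangle .
$$
The flux $(\bu,c_1\bu,\dots,c_N\bu)$ is admissible. Using it in the Euler equation of (\ref{var}) gives $P_h=A-X$, and hence $P_c=B+X$. By (\ref{hardy}), $X^2\leq ZAB$. The Cauchy--Schwarz inequality in $\RR^2$ now yields
\begin{equation}
|P_h-P_c|\leq|A-B|+2\sqrt{ZAB}\leq\sqrt{1+Z}\,(A+B).\label{CS}
\end{equation}

To prove optimality, fix $0<\psi_0<\zeta$. Negative values are treated in the same way. Put $K=(\zeta-\psi_0)/g(\psi_0)$. The solid is a square array, of period $h$, of fibres of radius $a$ parallel to $\be^3$. Let $\omega$ solve $-\Delta\omega=1$ in the fluid, with $\omega=0$ in the fibres. Its mean is continuous in $a$, is $O(h^2)$ for $a=h/4$, and tends to infinity as $a\to0$. For small $h$ we can thus choose $a$ so that $\langle\omega\rangle=K$. Let $\psi$ solve $\Delta\psi=g(\psi)$ in the fluid, with $\psi=\zeta$ in the fibres. Then $0\leq\psi\leq\zeta$, and $\psi$ is the equilibrium for the charge $s=\nabla\psi\cdot\nu$.

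For $F=G\otimes\be^3$ with $G=(G_0,G')\in\RR^m$, the cell problem is solved by $\bu=u\be^3$ and $\bw=LG'\otimes\be^3$, where $-\Delta u=G_0+G'\cdot n$ in the fluid and $u=0$ in the fibres. We have $|u|\leq C\omega$. The energy identities bound the mean squares of $\nabla\omega$, $\nabla\psi$ and $\nabla u$. By the Poincar\'e--Wirtinger inequality, $\omega$, $\psi$ and $u$ differ from their means by $O(h)$ in mean square. In particular the solid fraction tends to zero. Green's formula gives
$$
\langle\zeta-\psi\rangle=\langle\omega g(\psi)\rangle,\qquad \langle u\rangle=\langle\omega(G_0+G'\cdot n)\rangle .
$$
Since $\psi_0$ is the only root of $\zeta-\psi=Kg(\psi)$, we get $\psi\to\psi_0$ and $u\to K(G_0+G'\cdot n(\psi_0))$ in mean square as $h\to0$.

Evaluate $n$, $L$ and $W$ at $\psi_0$. Choose $G'=-\tau L^{-1}(n-c)$ with $\tau>0$, and $G_0+G'\cdot n=K^{-1/2}$. In the limit, $A=1$, $B=\tau^2W$ and $X=-\sqrt{KWB}$. Thus
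$$
\frac{P_h-P_c}{P_h+P_c}\ \longrightarrow\ \frac{1-B+2\sqrt{KWB}}{1+B}.
$$
The maximum over $B>0$ is $\sqrt{1+KW}$. Taking the supremum over $\psi_0$ shows that (\ref{CS}) is optimal.
\end{proof}

\begin{remark}
For an ideal 1-1 electrolyte, $Z$ does not depend on the concentration either:
$$
Z(\zeta)=\frac{\mathcal{E}}{\eta}\Big(\frac{k_BT}e\Big)^2\Big(\frac1{D_1^0}+\frac1{D_2^0}\Big)\max_{0\leq\psi\leq\zeta}(\zeta-\psi)\tanh\frac\psi2 .
$$
With the data of \cite[Table 1]{MSA} for NaCl, the prefactor is $0.55$. No pore geometry then reaches an efficiency of $16\%$ if the potential stays below $100$ mV, or $31\%$ if it stays below $200$ mV. These bounds apply in particular to electric forces. Their optimality is asserted only when all electrochemical forces are allowed.
\end{remark}

\section{Conclusion}

We have characterized the effective tensors of three-dimensional charged porous media. For a given electrolyte and a given uniformly charged solid, they are exactly the symmetric positive definite matrices. Their dependence on the composition is, up to a uniformly small error, an arbitrary continuous function, and the ideal model places no constraint on the predictions of the MSA model. The mechanism is that charged channels carry solvent and ions in fixed proportions, and that the conservation laws at their junctions perform arithmetic on these proportions.

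These are statements about the continuum equations. The media of Section \ref{secexist} have widely separated scales, and their fibres are far thinner than the molecular size at which the equations cease to describe a real liquid. What they show is that any closure formula, bound or estimate of non-ideal effects going beyond Onsager's properties has to rest on quantitative information about the microstructure. Theorem \ref{thm.eff} is an optimal statement of this kind, the information being the size of the potential. The full set of tensors attainable at bounded potential, or with a smallest admissible length, remains to be determined.

\end{document}
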